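\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rh}{\mathbf{h}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

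\begin{document}

\title{Sharp Spectral Comparison for Infinite Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner, Kostenko, Malamud and Neidhardt showed that a Laplacian with $\delta$-couplings on an infinite metric graph shares several qualitative spectral properties with a weighted discrete Laplacian. We prove that, once the Dirichlet eigenvalues of the edges are added to the discrete side, the two positive spectra agree term by term up to a factor between $c_-\approx0.697$ and $c_+\approx6.575$. Both constants are optimal. The result holds for all couplings and all self-adjoint extensions, semibounded or not. We also give optimal bounds for the negative spectrum, correct a statement on its asymptotics, identify the essential and absolutely continuous spectra when the edges shrink, and treat graphs with arbitrarily long edges.
\end{abstract}

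\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

A standard way to study a quantum graph is to replace it by a difference operator on its vertex set (see \cite{BK} for background). For equilateral graphs this reduction is exact \cite{vB,Cat,Pan}. For general edge lengths there is no such formula, and one asks instead how accurately the difference operator determines the spectrum. Our aim is to answer this question with optimal constants.

Let $\cG_d=(\cV,\cE)$ be a connected, locally finite graph without loops or multiple edges. Every edge $e$ has endpoints $e_o,e_i$, a length $|e|\in(0,\infty)$ and a weight $w_e>0$. We call the resulting metric graph $\cG$ \emph{unweighted} if $w\equiv1$, and we put $L^2(\cG)=\bigoplus_e L^2((0,|e|);w_e\,dx)$. Given $\alpha\colon\cV\to\R$, let $\bH_\alpha$ be the closure of $-d^2/dx^2$, defined on the compactly supported, edgewise $H^2$ functions satisfying
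\begin{equation}\label{eq:vc}
f\ \text{is continuous at}\ v,\qquad \sum_{e\in\cE_v}w_ef_e'(v)=\alpha(v)f(v),\qquad v\in\cV.
\end{equation}
Here $\cE_v$ is the set of edges at $v$, and derivatives point into the edges. Let $\rh_\alpha$ be the closure in $\ell^2(\cV;m)$ of the operator defined on finitely supported functions by
\begin{equation}\label{eq:tau}
(\tau\vp)(v)=\frac1{m(v)}\Big(\sum_{u\sim v}\frac{w_{e_{u,v}}}{|e_{u,v}|}\big(\vp(v)-\vp(u)\big)+\alpha(v)\vp(v)\Big),\quad m(v)=\sum_{e\in\cE_v}w_e|e|.
\end{equation}

The main theorem of Exner, Kostenko, Malamud and Neidhardt \cite[Theorem 3.5]{EKMN} concerns unweighted graphs with $\sup|e|<\infty$. It says that $\bH_\alpha$ and $\rh_\alpha$ have the same deficiency indices. In the self-adjoint case they also have the same number of negative eigenvalues, and they are simultaneously semibounded, positive definite, and so on. Kostenko and Nicolussi \cite[Chapter 3]{KN22} extended this to weighted graphs and to all self-adjoint extensions. (Their two edge weights reduce to our one by rescaling the edges.)

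Less is known quantitatively. For $\alpha\equiv0$, the bottoms of the spectra and of the essential spectra of the Friedrichs extensions are compared in \cite[Lemma 2.10]{KN19} and \cite[Chapter 4]{KN22}. Pl\"umer \cite{Pl} proved, again for $\alpha\equiv0$, the sharp one-sided bound $\lambda_j(\bH_0)\le\frac{\pi^2}2\lambda_j(\rh_0)$, which on a finite graph concerns the first $\#\cV$ eigenvalues. Post and Simmer \cite{PS} showed that the two operators are close in a norm resolvent sense if all edges are short. Hussein \cite{Hus} estimated negative eigenvalues on finite graphs by those of vertex matrices. We know of no two-sided comparison of the whole spectra.

Such a comparison has to involve the direct sum $\bH^D$ of the Dirichlet Laplacians on the edges, whose eigenvalues $(\pi n/|e|)^2$ are explicit. Let $\theta_1\in(0,\pi)$ and $\theta_2\in(2\pi,3\pi)$ be the first two positive roots of
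\begin{equation}\label{eq:roots}
\theta\tan(\theta/2)=\pi^2,\qquad\text{and put}\quad c_-=\frac{\theta_1^2}{\pi^2}\approx0.697,\quad c_+=\frac{\theta_2^2}{\pi^2}\approx6.575.
\end{equation}
Let $\bH$ be any self-adjoint extension of $\bH_\alpha$, and let $\rh$ be the corresponding extension of $\rh_\alpha$. Our central result (Theorems \ref{th:main} and \ref{th:sharp}) is the following.
\begin{itemize}
\item[(i)] \emph{The min-max values of the positive parts satisfy}
\begin{equation}\label{eq:intro}
c_-\,\lambda_j(\rh\oplus\bH^D)\le\lambda_j(\bH)\le c_+\,\lambda_j(\rh\oplus\bH^D),\qquad j\in\N,
\end{equation}
\emph{and neither constant can be improved.}
\end{itemize}
More generally, we find all pairs of factors by which $\rh$ and $\bH^D$ may be scaled separately in such a comparison. We also obtain optimal bounds on the negative half-line. In addition, we prove the following.
\begin{itemize}
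\item[(ii)] \emph{If $\bH_\alpha$ is self-adjoint and its negative eigenvalues accumulate only at $0$, then the limit points of their ratios to those of $\rh_\alpha$ lie in $[2,3]$.} Both endpoints can occur for the same operator. Hence item (vi) of \cite[Theorem 3.5]{EKMN} is false as stated, and we give a condition under which it holds.
\item[(iii)] \emph{If $\bH_0$ is self-adjoint and $|e|\to0$, then $\sigma_{\rm ess}(\bH_0)=\sigma_{\rm ess}(2\rh_0)$. If moreover $\sum|e|^2<\infty$, then the absolutely continuous parts of $\bH_0$ and $2\rh_0$ are unitarily equivalent.} There is a version for every $\alpha$ and every extension.
\item[(iv)] \emph{If $\sup|e|=\infty$, the deficiency indices of $\bH_0$ and $\rh_0$ may differ. A truncation of the weight $m$ restores the correspondence, with universal constants.}
\end{itemize}
As an application we find the order of growth of the eigenvalues of diagonal combs, which was left open by Kennedy, Mugnolo and T\"aufer \cite{KMT}.

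As in \cite{EKMN,KN22}, we start from the Birman--Krein--Vishik description of extensions (see \cite{AS,DM}). The main step is to count eigenvalues with the form $\|\bH f\|^2-\lambda(\bH f,f)$, which needs no semiboundedness. This form differs from its discrete analogue by explicit terms living on single edges and by one term of definite sign.

Section \ref{sec:ext} recalls the correspondence between extensions. Section \ref{sec:main} contains the main theorem and the proof of its optimality. Sections \ref{sec:asymp}, \ref{sec:types} and \ref{sec:long} contain the results (ii), (iii) and (iv), respectively.

\subsection*{Notation}
For a self-adjoint operator $A$ with spectral measure $E_A$ we write
\[
N(\Omega;A)=\dim\ran E_A(\Omega)\in\N\cup\{0,\infty\},\qquad N(\lambda;A)=N((0,\lambda);A),
\]
and $\lambda_j(A)=\sup\{\lambda\ge0\colon N(\lambda;A)<j\}$. Thus $\lambda_j(A)$ is the $j$-th positive eigenvalue if the positive spectrum is discrete. We put $A^-=AE_A((-\infty,0))$. For a Hermitian form $\gq$, $\kappa_-(\gq)$ is the supremum of the dimensions of subspaces on which $\gq$ is negative definite. We write $\kappa_-(A)$ for the form $(Af,f)$. The statement $|e|\to0$ means that $\#\{e\colon|e|>\eps\}<\infty$ for every $\eps>0$, and similarly for functions on $\cV$.

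\section{Self-adjoint extensions and their discrete counterparts}\label{sec:ext}

Until Section \ref{sec:long} we assume the following.

\begin{hypothesis}\label{hyp}
$\ell:=\sup_{e\in\cE}|e|<\infty$.
\end{hypothesis}

Then $G=(\bH^D)^{-1}=\bigoplus_eG_e$ is bounded, with $\|G\|=\ell^2/\pi^2$. Let $J\colon\ell^2(\cV;m)\to L^2(\cG)$ be edgewise affine interpolation, and put $T=J^*J$. Integration gives
\begin{equation}\label{eq:T}
\begin{split}
\|J\vp\|^2&=\frac12\|\vp\|^2-\frac16\sum_ew_e|e|\,|\vp(e_o)-\vp(e_i)|^2\\
&=\frac13\|\vp\|^2+\frac13\sum_ew_e|e|\re\big(\vp(e_o)\overline{\vp(e_i)}\big),
\end{split}
\end{equation}
so that $\frac16\le T\le\frac12$. Attach to each edge a copy of $\C^2$ with squared norm $w_e|e|(|x|^2+|y|^2)$. The map $\iota\colon\vp\mapsto\{(\vp(e_o),\vp(e_i))\}_e$ is an isometry of $\ell^2(\cV;m)$ into the direct sum of these spaces, and $J=(\bigoplus_eJ_e)\iota$, where $J_e$ is interpolation on $e$.

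Rescaling $e$ to $(0,1)$ turns $J_e$ and $G_e$ into $J_\circ$ and $|e|^2G_\circ$, where $J_\circ$ and $G_\circ$ are the operators of an unweighted unit edge. For $t^2\notin\{\pi^2n^2\}_{n\in\N}$, the function $(1-t^2G_\circ)^{-1}J_\circ(x,y)$ solves $-f''=t^2f$ with boundary values $x,y$. It follows that $J_\circ^*(1-t^2G_\circ)^{-1}J_\circ$ has the eigenvectors $(1,\pm1)$, with eigenvalues
\begin{equation}\label{eq:xi}
\begin{split}
\xi_+(t)&=\frac{\tan(t/2)}t=\sum_{n\ \rm odd}\frac4{\pi^2n^2-t^2},\\
\xi_-(t)&=\frac{2-t\cot(t/2)}{t^2}=\sum_{n\ \rm even}\frac4{\pi^2n^2-t^2}.
\end{split}
\end{equation}
The sums run over positive integers. Both functions increase with $t^2$ between their poles, $\xi_+(0)=\frac12$, $\xi_-(0)=\frac16$, and
\begin{equation}\label{eq:diff}
\xi_+(t)-\xi_-(t)=\frac{2(t-\sin t)}{t^2\sin t}.
\end{equation}

The next two lemmas are known in substance (see \cite[Section 3]{EKMN}, \cite[Chapter 3]{KN22} and \cite{DM}). We include proofs because we need their exact form. Recall that $\bH_\alpha^*$ and $\rh_\alpha^*$ act by the same expressions on the maximal domains, subject to \eqref{eq:vc} in the first case. Put $\rho f=f|_\cV$.

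\begin{lemma}\label{lem:ext}
Let $f,g\in L^2(\cG)$. Then $f\in\dom(\bH_\alpha^*)$ and $\bH_\alpha^*f=g$ if and only if
\begin{equation}\label{eq:graph}
f=J\vp+Gg,\qquad \vp\in\dom(\rh_\alpha^*),\qquad \rh_\alpha^*\vp=J^*g.
\end{equation}
In this case $\vp=\rho f$. The deficiency indices of $\bH_\alpha$ and $\rh_\alpha$ coincide, and $\dom(\bH)=\rho^{-1}(\dom(\rh))$ defines a bijection between their self-adjoint extensions.
\end{lemma}

\begin{proof}
A function $f\in L^2(\cG)$ is continuous and solves $-f''=g$ on the edges exactly when $f-Gg=J\vp$ for some $\vp\in\ell^2(\cV;m)$. Let $\chi_v$ be the edgewise affine function equal to $1$ at $v$ and $0$ at the other vertices. Integration by parts gives $(Gg)_e'(v)=\int_eg\chi_v\,dx$, and so $\sum_{e\in\cE_v}w_e(Gg)'_e(v)=m(v)(J^*g)(v)$. Hence the second condition in \eqref{eq:vc} reads $\tau\vp=J^*g$.

Since $J^*$ is surjective, $\rho$ maps $\dom(\bH_\alpha^*)$ onto $\dom(\rh_\alpha^*)$. For two solutions of \eqref{eq:graph} we have
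\begin{equation}\label{eq:form}
(\bH_\alpha^*f_1,f_2)=(\rh_\alpha^*\vp_1,\vp_2)+(Gg_1,g_2).
\end{equation}
Therefore $\rho$ preserves the boundary form $(A^*x,y)-(x,A^*y)$. For a closed symmetric $A$, the deficiency indices are the indices of inertia of $\I$ times this form. The domains of the self-adjoint extensions are the subspaces which coincide with their annihilators with respect to it. Both notions are preserved by a surjection which preserves the form.
\end{proof}

We call $(\bH,\rh)$ as in Lemma \ref{lem:ext} an \emph{associated pair}. If $\bH_\alpha$ is self-adjoint, the only such pair is $(\bH_\alpha,\rh_\alpha)$. For $\lambda\ge0$ put
\[
G_\lambda=(\bH^D+\lambda)^{-1},\qquad J_\lambda=(1+\lambda G)^{-1}J,\qquad T_\lambda=J^*J_\lambda.
\]

\begin{lemma}\label{lem:neg}
For an associated pair and $\lambda\ge0$ we have $\kappa_-(\bH+\lambda)=\kappa_-(\rh+\lambda T_\lambda)$.
\end{lemma}

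\begin{proof}
The substitution $y=g+\lambda f$ turns the equations in \eqref{eq:graph} into
\begin{equation}\label{eq:shift}
f=J_\lambda\vp+G_\lambda y,\qquad(\rh+\lambda T_\lambda)\vp=J_\lambda^*y.
\end{equation}
Hence $((\bH+\lambda)f,f)=((\rh+\lambda T_\lambda)\vp,\vp)+\|G_\lambda^{1/2}y\|^2$, which gives ``$\le$''.

For the converse, note that $G_\lambda^{1/2}(\ker J_\lambda^*)$ is dense. Indeed, if $x$ is orthogonal to it, then $G_\lambda^{1/2}x$ lies in the closed subspace $\ran J_\lambda$. It also vanishes at all vertices, and so $x=0$. Now let $\rh+\lambda T_\lambda$ be negative definite on a finite-dimensional subspace. On this subspace we can solve the second equation in \eqref{eq:shift} by a linear map $\vp\mapsto y$ with $\|G_\lambda^{1/2}y\|\le\eps\|\vp\|$. For small $\eps$, $\bH+\lambda$ is negative definite on the space of the resulting functions $f$.
\end{proof}

Finally, for any self-adjoint $A$ and $\lambda>0$, the spectral theorem gives Glazman's lemma in the following form, all forms being taken on $\dom(A)$:
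\begin{equation}\label{eq:glaz}
\begin{split}
N(\lambda;A)&=\kappa_-\big(\|Af\|^2-\lambda(Af,f)\big),\\
N((-\lambda,0);A)&=\kappa_-\big(\|Af\|^2+\lambda(Af,f)\big),\\
N((-\infty,-\lambda);A)&=\kappa_-(A+\lambda).
\end{split}
\end{equation}

\section{Two-sided spectral estimates}\label{sec:main}

\subsection{Reduction to a single edge}

For $a,t>0$ let $\nu_a(t)$ be the number of eigenvalues greater than $1$ of the compact operator $t^2G_\circ+a^{-1}J_\circ J_\circ^*$. This function of $t$ is nondecreasing and left continuous.

\begin{proposition}\label{prop:master}
Let $(\bH,\rh)$ be an associated pair, $\lambda>0$ and $t_e=|e|\sqrt\lambda$. Then
\begin{align}
N(\lambda;\bH)&\le N(a\lambda;\rh)+\sum_e\nu_a(t_e),&&a>0,\label{eq:up}\\
N(\lambda;\bH)&\ge N(a\lambda;\rh)+\sum_e\max\{\nu_a(t_e)-2,0\},&&0<a\le\tfrac16.\label{eq:low}
\end{align}
\end{proposition}

\begin{proof}
For $f\in\dom(\bH)$ let $g=\bH f$ and $\vp=\rho f$. Consider the forms
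\begin{gather*}
\gq[f]=\|g\|^2-\lambda(g,f),\qquad \gq_d[\vp]=\|\rh\vp\|^2-a\lambda(\rh\vp,\vp),\\
\gr_e[g_e]=\|g_e\|^2-\lambda(G_eg_e,g_e)-a^{-1}\|J_e^*g_e\|^2.
\end{gather*}
Their negative indices are $N(\lambda;\bH)$, $N(a\lambda;\rh)$ and $\nu_a(t_e)$. By \eqref{eq:graph} and \eqref{eq:form},
\begin{equation}\label{eq:key}
\gq[f]=\frac1a\gq_d[\vp]+\sum_e\gr_e[g_e]+\frac1a\Big(\sum_e\|J_e^*g_e\|^2-\|J^*g\|^2\Big).
\end{equation}
The last bracket is nonnegative, because $J^*g=\iota^*\{J_e^*g_e\}_e$. Hence $\gq[f]\ge0$ whenever $E_\rh((0,a\lambda))\vp=0$ and each $g_e$ is orthogonal to the negative eigenvectors of $\gr_e$. Counting these conditions gives \eqref{eq:up}.

Now let $a\le\frac16$. Fix a finite-dimensional subspace $F\subset\ran E_\rh((0,a\lambda))$ and a finite set $\cE'$ of edges with $\nu_a(t_e)>2$. For $e\in\cE'$ let $L_e$ be the span of the negative eigenvectors of $\gr_e$. For $e\notin\cE'$ let $L_e=\ran J_e$. In the second case $\|J_e^*g_e\|^2\ge\frac16\|g_e\|^2$ on $L_e$, and so $\gr_e\le0$ there. Consider all pairs $(\vp,g)$ with
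\[
\vp\in F,\qquad g_e\in L_e,\qquad J_e^*g_e=(\iota\rh\vp)_e\quad\text{for all }e\in\cE.
\]
For $e\notin\cE'$ the equation determines $g_e$, with $\|g_e\|\le\sqrt6\,\|(\iota\rh\vp)_e\|$. Thus $g\in L^2(\cG)$. For $e\in\cE'$ it imposes two linear conditions. So these pairs form a space of dimension at least $\dim F+\sum_{e\in\cE'}(\nu_a(t_e)-2)$.

For each such pair we have $J^*g=\rh\vp$. Hence $f=J\vp+Gg\in\dom(\bH)$, and $f$ determines the pair. The last bracket in \eqref{eq:key} vanishes, and all other terms are nonpositive. They all vanish only if $\vp=0$ and $g_e=0$ for $e\in\cE'$, that is, only if $f=0$. Taking the supremum over $F$ and $\cE'$ proves \eqref{eq:low}.
\end{proof}

To compute $\nu_a$, apply the two Schur complement formulas for the negative index to the block operator $\left(\begin{smallmatrix}1-t^2G_\circ&J_\circ\\J_\circ^*&a\end{smallmatrix}\right)$. For $t\notin\pi\N$ they give
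\begin{equation}\label{eq:nu}
\nu_a(t)=\lfloor t/\pi\rfloor+\mathbf 1_{\{\xi_+(t)>a\}}+\mathbf 1_{\{\xi_-(t)>a\}}.
\end{equation}
On $(2\pi,3\pi)$ the function $\xi_+$ increases from $0$ to $\infty$. Let $\theta_*$ be the point of this interval where $\xi_+(\theta_*)=\frac16$.

\begin{lemma}\label{lem:nu}
Let $a=\xi_+(\theta)$ and $n(t)=\#\{n\in\N\colon n\theta<t\}$.
\begin{itemize}
\item[(i)] If $\theta\in(0,\pi)$, then $\nu_a(t)\le n(t)$ for all $t>0$.
\item[(ii)] If $\theta\in(2\pi,3\pi)$, then $\nu_a(t)\ge n(t)+2$ whenever $n(t)\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $a>\frac12$. Let $t=k\pi+s$ with an integer $k\ge0$ and $0<s<\theta$. Then $\tan(s/2)<as$. If $k$ is even, \eqref{eq:diff} gives $\xi_-(t)<\xi_+(t)=\tan(s/2)/t<a$. If $k$ is odd, then $\xi_+(t)<0$ and
\[
t\,\xi_-(t)=\frac2t+\tan\frac s2<a\pi+as\le at.
\]
In both cases $\nu_a(t)=k$. By monotonicity and left continuity, $\nu_a(t)\le k$ for all $t\le k\pi+\theta$, and in particular for $t\le(k+1)\theta$.

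(ii) For $t\in(\theta,3\pi)$ we have $\xi_+(t)>a$. Hence $\nu_a(t)\ge3$ for all $t>\theta$. If $t>n\theta$ with $n\ge2$, then $t>(n+2)\pi$, and so $\nu_a(t)\ge n+2$.
\end{proof}

\subsection{The main theorem}

For the negative half-line we need the function
\[
\omega(\lambda)=\lambda\,\xi_-(\I\ell\sqrt\lambda)=\frac{\ell\sqrt\lambda\coth(\ell\sqrt\lambda/2)-2}{\ell^2}.
\]
It increases from $0$ to $\infty$, and it behaves like $\lambda/6$ at $0$ and like $\sqrt\lambda/\ell$ at $\infty$.

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{hyp}, let $\alpha\colon\cV\to\R$ be arbitrary, and let $(\bH,\rh)$ be an associated pair. Then $\dim\ker\bH=\dim\ker\rh$, and the following holds for all $\lambda>0$.
\begin{itemize}
\item[(i)] If $\theta\in(0,\pi)$, then
\[
N(\lambda;\bH)\le N\big(\xi_+(\theta)\lambda;\rh\big)+N\big(\pi^2\theta^{-2}\lambda;\bH^D\big).
\]
\item[(ii)] If $\theta\in(2\pi,\theta_*]$, then
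\[
N(\lambda;\bH)\ge N\big(\xi_+(\theta)\lambda;\rh\big)+N\big(\pi^2\theta^{-2}\lambda;\bH^D\big).
\]
\item[(iii)] For all $j\in\N$,
\[
c_-\,\lambda_j(\rh\oplus\bH^D)\le\lambda_j(\bH)\le c_+\,\lambda_j(\rh\oplus\bH^D).
\]
\item[(iv)] The negative spectra satisfy
\begin{gather*}
N((-\infty,-\lambda/2);\rh)\le N((-\infty,-\lambda);\bH)\le N((-\infty,-\omega(\lambda));\rh),\\
N((-\omega(\lambda),0);\rh)\le N((-\lambda,0);\bH)\le N((-\lambda/2,0);\rh).
\end{gather*}
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:graph}, $\ker\bH=J(\ker\rh)$. Since $N(\pi^2\theta^{-2}\lambda;\bH^D)=\sum_en(t_e)$, items (i) and (ii) follow from Proposition \ref{prop:master} and Lemma \ref{lem:nu}.

Equation \eqref{eq:roots} says that $\xi_+(\theta)=\pi^2/\theta^2$. As $\frac{5\pi}2\tan\frac{5\pi}4<\pi^2$, we have $\theta_2>\frac{5\pi}2$. Thus $\xi_+(\theta_2)<\frac4{25}<\frac16$, that is, $\theta_2<\theta_*$. Taking $\theta=\theta_1$ in (i) and $\theta=\theta_2$ in (ii), we get
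\[
N(\lambda/c_+;\rh\oplus\bH^D)\le N(\lambda;\bH)\le N(\lambda/c_-;\rh\oplus\bH^D),
\]
which gives (iii).

The operator $T_\lambda$ is the compression by $\iota$ of a direct sum of $2\times2$ matrices with eigenvalues $\xi_\pm(\I t_e)$. By \eqref{eq:xi},
\begin{equation}\label{eq:Tl}
\omega(\lambda)\le\lambda T_\lambda\le\lambda/2.
\end{equation}
Lemma \ref{lem:neg} now gives the first line of (iv). For the second line, write
\[
\|g\|^2+\lambda(g,f)=((1+\lambda G)g,g)+\lambda(\rh\vp,\vp).
\]
For fixed $\vp$, the minimum over all $g$ with $J^*g=\rh\vp$ is attained at $g=J_\lambda T_\lambda^{-1}\rh\vp$, which is linear in $\vp$. Hence $N((-\lambda,0);\bH)$ is the negative index of the form $(T_\lambda^{-1}\rh\vp,\rh\vp)+\lambda(\rh\vp,\vp)$. It remains to use \eqref{eq:Tl} and \eqref{eq:glaz}.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] Items (ii)--(v), (vii) and (viii) of \cite[Theorem 3.5]{EKMN} follow by asking when the counting functions above vanish or are finite, and by summing the eigenvalue bounds. One also gets, for lower semibounded $\rh$ and $p>\frac12$, that $(\bH-\I)^{-1}$ lies in the Schatten class $\mathfrak S_p$ exactly when $(\rh-\I)^{-1}\in\mathfrak S_p$ and $\sum|e|^{2p}<\infty$.
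\item[(ii)] The proof uses only \eqref{eq:graph} and the fact that $\iota$ is an isometry. So Theorem \ref{th:main} also holds for the operators $\bH_\Theta$ with arbitrary self-adjoint couplings from \cite[Theorem 2.9]{EKMN}. There $\rh$ is the operator part of $\Theta$, and $\iota$ is the inclusion of $\overline{\dom(\Theta)}$.
\end{itemize}
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{th:sharp}
Let $a,b>0$.
\begin{itemize}
\item[(i)] Suppose that $N(\lambda;\bH_\alpha)\le N(a\lambda;\rh_\alpha)+N(b\lambda;\bH^D)$ for all finite unweighted graphs and all $\alpha$, $\lambda$. Then $a\ge\xi_+(\theta)$ and $b\ge\pi^2/\theta^2$ for some $\theta\in(0,\pi)$.
\item[(ii)] If the opposite inequality always holds, then $a\le\xi_+(\theta)$ and $b\le\pi^2/\theta^2$ for some $\theta\in(2\pi,\theta_*]$.
\item[(iii)] In Theorem \ref{th:main}(iv), $\omega(\lambda)$ cannot be increased and the factor $\frac12$ cannot be decreased.
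\item[(iv)] The constants $c_\pm$ are optimal for finite unweighted graphs. They are also optimal for finite weighted graphs with $\alpha\equiv0$.
\end{itemize}
\end{theorem}

\begin{proof}
Take an unweighted triangle with $|e_{v_1,v_2}|=1$ and $|e_{v_1,v_3}|=|e_{v_2,v_3}|=\eps$. Given $\mu\ne0$, choose $\alpha$ so that the matrix of $m\tau$ is
\[
K=\begin{pmatrix}\mu-1&-1&-\eps^{-1}\\-1&\mu-1&-\eps^{-1}\\-\eps^{-1}&-\eps^{-1}&-\eps^{-2}\end{pmatrix}.
\]
The Schur complement of the last entry is $\mu I_2$. It follows that $K^{-1}\to{\rm diag}(\mu^{-1},\mu^{-1},0)$ as $\eps\to0$. Two eigenvalues of $\rh_\alpha$ tend to $\mu$, and the third tends to $-\infty$. By \eqref{eq:graph},
\[
\bH_\alpha^{-1}=G+\sum_{u,v}(K^{-1})_{uv}(\,\cdot\,,\chi_v)\chi_u.
\]
This differs from $(G_\circ+\mu^{-1}J_\circ J_\circ^*)\oplus0$ by an operator whose norm tends to $0$. Now let $\lambda=t^2$ and $\mu=a'\lambda>0$, with $t\notin\pi\N$ and $a'\ne\xi_\pm(t)$. For small $\eps$ we get
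\[
N(\lambda;\bH_\alpha)=\nu_{a'}(t),\qquad N(a\lambda;\rh_\alpha)=\begin{cases}2,&a'<a,\\0,&a'>a,\end{cases}
\]
and only the unit edge contributes to $N(b\lambda;\bH^D)$.

(i) If the conclusion fails, there is $t\in(0,\pi)$ with $\xi_+(t)>a$ and $bt^2<\pi^2$. For $a'\in(a,\xi_+(t))$, the left side of the assumed inequality is positive and the right side is zero.

(ii) If $a>\frac16$, take a small $t$ and $a'\in(\xi_-(t),a)$. Then $\nu_{a'}(t)\le1$, while the right side is at least $2$. So $a=\xi_+(\theta)$ for some $\theta\in(2\pi,\theta_*]$. If $b>\pi^2/\theta^2$, take $t\in(2\pi,\theta)$ with $bt^2>\pi^2$, and $a'\in(\xi_+(t),a)$. By \eqref{eq:diff} and \eqref{eq:nu}, $\nu_{a'}(t)=2$, while the right side is at least $3$.

(iii) Take $\mu<0$. Then $\bH_\alpha$ has three negative eigenvalues by Lemma \ref{lem:neg}. One tends to $-\infty$, and the other two tend to $-E_\pm$, where $E_\pm\xi_\pm(\I\sqrt{E_\pm})=|\mu|$. Thus $\omega(E_-)=|\mu|$, and $|\mu|/E_+\to\frac12$ as $\mu\to0$.

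(iv) The first claim follows from (i) and (ii) with $a=b$, since $\xi_+$ increases and $\pi^2/\theta^2$ decreases. For the second claim let $\alpha\equiv0$.

For $c_-$, take two unweighted complete graphs on $n$ vertices with unit edges. Join corresponding vertices by edges of length $\eps=2/(\pi^2(n-1))$. Then $m\equiv n-1+\eps$. For large $n$, the first $n-1$ positive eigenvalues of $\rh_0\oplus\bH^D$ equal $n/m\to1$, and the next one is $\pi^2(n-1)/m\to\pi^2$. The operator $\bH_0$ has an eigenfunction which is invariant under permutations and odd under exchange of the two copies. Its eigenvalue $k^2$ satisfies $(n-1)\tan(k/2)=\cot(k\eps/2)$ with $k\in(0,\pi)$, and so $k\to\theta_1$. Since $\lambda_{n-1}(\bH_0)\le c_+n/m$ and $c_+<\theta_1^2\approx6.876$, we get $\lambda_n(\bH_0)\le k^2$ for large $n$. The ratio of the $n$-th eigenvalues therefore tends to $c_-$.

For $c_+$, take the complete graph on four vertices. Give two disjoint edges length $1$ and weight $1$. Give the other four length $\eps$ and weight $c\eps$, where $c=\pi^2/4$. As $\eps\to0$, the positive eigenvalues of $\rh_0$ tend to $2+\pi^2/2$ (twice) and $\pi^2$. Hence $\lambda_5(\rh_0\oplus\bH^D)\to\pi^2$.

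A short edge $e_{u,v}$ contributes at least $c|f(u)-f(v)|^2$ to the energy of $f$. Its contribution to $\|f\|^2$ is $O(\eps^2)$ times the squared form norm. By the min-max principle, the eigenvalues of $\bH_0$ are asymptotically at least those of the form
\[
\int|f'|^2dx+c\sum_{e_{u,v}\ \rm short}|f(u)-f(v)|^2
\]
on the two unit intervals. This form splits according to parity about the midpoints.
\begin{itemize}
\item Even functions which agree on the two intervals give the eigenvalues $0,4\pi^2,16\pi^2,\dots$
\item Even functions with opposite signs satisfy a Robin condition with constant $4c=\pi^2$. They give $\theta_1^2,\theta_2^2,\dots$
\item Odd functions satisfy a Robin condition with constant $2c$. On each interval they give one eigenvalue in $(\pi^2,4\pi^2)$, and the others exceed $9\pi^2$.
\end{itemize}
So the fifth positive eigenvalue is $\theta_2^2=c_+\pi^2$.
\end{proof}

\begin{remark}
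In the smaller class of graphs which are unweighted and also have $\alpha\equiv0$, the proof shows that $c_-$ is still optimal. We have not determined the best upper constant in that class.
\end{remark}

\section{Eigenvalue asymptotics}\label{sec:asymp}

\subsection{High energies}

\begin{corollary}
Let $L=\sum_e|e|<\infty$, and let $(\bH,\rh)$ be an associated pair. Then Weyl's law $N(\lambda;\bH)\sim L\sqrt\lambda/\pi$ holds as $\lambda\to\infty$ if and only if $N(\lambda;\rh)=o(\sqrt\lambda)$.
\end{corollary}

\begin{proof}
Use \eqref{eq:up} with $a=1$ and \eqref{eq:low} with $a=\frac16$. By \eqref{eq:nu}, the summands are bounded by $Ct_e$ and equal $t_e/\pi+O(1)$. By dominated convergence, both sums are $(L/\pi+o(1))\sqrt\lambda$.
\end{proof}

\begin{example}[Diagonal combs]
Let $s\in(\frac12,1]$. To each point $x_n=n^{-s}$ of $(0,1]$ attach an edge of length $n^{-s}$ with free end $y_n$, and let $w\equiv1$. Since $\sum m(x_n)=\infty$, $\bH_0$ is self-adjoint by \cite[Theorem 4.11]{EKMN}. It is shown in \cite{KMT} that $cj^{4s-2}\le\lambda_j(\bH_0)\le Cj^{2s}$ for $s<1$, with a logarithmic gap for $s=1$. We claim that
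\begin{equation}\label{eq:comb}
\lambda_j(\bH_0)\asymp j^{2s}\quad(s<1),\qquad\lambda_j(\bH_0)\sim\Big(\frac{\pi j}{\log j}\Big)^2\quad(s=1).
\end{equation}
Direct counting gives $N(\lambda;\bH^D)\asymp\lambda^{1/(2s)}$ for $s<1$, and $N(\lambda;\bH^D)\sim\frac1{2\pi}\sqrt\lambda\log\lambda$ for $s=1$. We also have $\bH_0\le\bH^D$. By Theorem \ref{th:main}(i), with $\theta\to\pi$ when $s=1$, it suffices to show that $N(\lambda;\rh_0)=O(\lambda^{1/(2s)})$.

Put $K=\lceil\sqrt\lambda\rceil$, $M=\lceil\lambda^{1/(2s)}\rceil$ and $r_k=(K/k)^{2/(2s-1)}$ for $1\le k\le K$. Let $\vp$ be finitely supported, and suppose it vanishes at all $x_{\lfloor r_k\rfloor}$ and at $y_1,\dots,y_M$. By the Cauchy--Schwarz inequality, the sum of $n^{-s}|\vp(x_n)|^2$ over $\lfloor r_{k+1}\rfloor<n<\lfloor r_k\rfloor$ is at most the energy of $\vp$ on this stretch times
\[
(r_{k+1}^{-s}-r_k^{-s})(r_k-r_{k+1})\,r_{k+1}^{-s}\le Cr_k^{1-2s}k^{-2}=CK^{-2}.
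\]
On the stretch $n>r_1$ the corresponding factor is $\sum_{n>r_1}n^{-2s}\le CK^{-2}$. For $n>M$ we have
\[
n^{-s}|\vp(y_n)|^2\le2n^{-s}|\vp(x_n)|^2+2\lambda^{-1}n^s|\vp(y_n)-\vp(x_n)|^2.
\]
Since $m(x_n)\le Cn^{-s}$, we obtain $\|\vp\|^2\le C\lambda^{-1}(\rh_0\vp,\vp)$. Thus $N(\lambda/C;\rh_0)\le K+M$, which proves \eqref{eq:comb}.\hfill$\lozenge$
\end{example}

\subsection{Negative eigenvalues near zero}

If $A^-$ is compact, we denote the negative eigenvalues of $A$ by $-E_1(A)\le-E_2(A)\le\dots$. Item (vi) of \cite[Theorem 3.5]{EKMN} asserts that $j^\gamma E_j(\bH_\alpha)$ has a finite limit if and only if $j^\gamma E_j(\rh_\alpha)$ does. The following result takes its place. Put $\alpha_-=\max(-\alpha,0)$.

\begin{theorem}\label{th:thr}
Let $\rh_\alpha$ be lower semibounded, let $\rh$ be its Friedrichs extension, and let $\bH$ be associated with $\rh$. Suppose that $\rh^-$ is compact and of infinite rank. Then
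\[
E_j(\bH)\ge2E_j(\rh)\quad\text{for all }j,\qquad\limsup_{j\to\infty}\frac{E_j(\bH)}{E_j(\rh)}\le3.
\]
If moreover $\alpha_-/m\to0$, then $E_j(\bH)/E_j(\rh)\to2$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main}(iv), $\bH^-$ is compact and of infinite rank, and the first inequality holds. Let $\gt$ be the form of $\rh$. For finitely supported $\vp$,
\[
\gt[\vp]-\gt[|\vp|]=2\sum_e\frac{w_e}{|e|}\Big(|\vp(e_o)\vp(e_i)|-\re\big(\vp(e_o)\overline{\vp(e_i)}\big)\Big).
\]
Each bracket is nonnegative, and $|e|^{-1}\ge|e|/\ell^2$. So the second and the first line of \eqref{eq:T} give, respectively,
\begin{align*}
\|J\vp\|^2&\ge\tfrac13\|\vp\|^2-\tfrac{\ell^2}6\big(\gt[\vp]-(\rh^-|\vp|,|\vp|)\big),\\
\|J\vp\|^2&\ge\tfrac12\|\vp\|^2-\tfrac{\ell^2}6\big(\gt[\vp]+(\tfrac{\alpha_-}m\vp,\vp)\big).
\end{align*}
The first inequality extends to $\dom(\gt)$ by continuity. So does the second if $\alpha_-/m\to0$. Put $c=2$ in that case and $c=3$ otherwise.

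Let $f_1,f_2,\dots$ be orthonormal eigenfunctions of $\bH$ for the eigenvalues $-E_j=-E_j(\bH)$, and let $F_n={\rm span}\{f_j\colon j>n\}$. Take any unit vectors $u_n\in F_n$, and put $\vp_n=\rho u_n$. Then $\bH u_n\to0$ in norm and $u_n\to0$ weakly. By \eqref{eq:graph}, $\|J\vp_n\|\to1$ and $\vp_n\to0$ weakly. Hence $|\vp_n|\to0$ weakly as well. By \eqref{eq:form}, $\gt[\vp_n]\le0$. The inequalities above and compactness now yield $\limsup\|\vp_n\|^2\le c$. So for each $\eps>0$ there is $n$ such that $\|\rho u\|^2\le(c+\eps)\|u\|^2$ on $F_n$.

We finish with the standard argument for compact perturbations of eigenvalue asymptotics (cf.\ \cite{GK}). Let $u=u'+u''$, where $u'\in{\rm span}\{f_1,\dots,f_n\}$ and $u''\in{\rm span}\{f_{n+1},\dots,f_j\}$. With $C$ independent of $j$,
\[
\|\rho u\|^2\le C\|u'\|^2+(c+2\eps)\|u''\|^2,\qquad\gt[\rho u]\le-E_n\|u'\|^2-E_j\|u''\|^2.
\]
The second inequality shows that $\rho$ is injective on this $j$-dimensional space. For large $j$ we have $CE_j\le(c+2\eps)E_n$, and hence $\gt[\rho u]\le-E_j\|\rho u\|^2/(c+2\eps)$. The min-max principle gives $E_j(\rh)\ge E_j/(c+2\eps)$.
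\end{proof}

\begin{example}\label{ex:vi}
Fix $\gamma>0$. We construct $\alpha$ on the unweighted half-line with vertices $0,1,2,\dots$ such that
\begin{equation}\label{eq:counter}
j^\gamma E_j(\rh_\alpha)\to1,\qquad\liminf j^\gamma E_j(\bH_\alpha)=2,\qquad\limsup j^\gamma E_j(\bH_\alpha)=3.
\end{equation}
Both operators are self-adjoint by \cite[Corollary 5.2]{EKMN}. Thus the interval $[2,3]$ is optimal, and item (vi) of \cite[Theorem 3.5]{EKMN} fails.

Split $\cV$ into consecutive pieces $\{s_0\},B_1,\{s_1\},B_2,\dots$, where $B_j$ has $n_j$ vertices. Take $n_j=1$ if $(2k)!\le j<(2k+1)!$ for some $k$, and $n_j=\lceil j^{\gamma/4}\rceil$ otherwise. Choose $\alpha$ on $B_j$ so that the compression $\rh_j$ of $\rh_\alpha$ to $B_j$ has the form
\[
\sum_{v,v+1\in B_j}|\vp(v+1)-\vp(v)|^2-j^{-\gamma}\|\vp\|^2.
\]
Its lowest eigenvalue is $-j^{-\gamma}$, with the constant eigenvector $\mathbf 1_j$. The gap above it is at least $2n_j^{-2}\gg j^{-\gamma}$. Moreover, $\|\mathbf 1_j\|^2=2n_j$ and $\|J\mathbf 1_j\|^2=n_j-\frac13$.

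Let $S\in\{I,T\}$, with compressions $S_j$, and let $0<\lambda\le1$. The matrix entries of $\rh_\alpha+\lambda S$ which join the vertices $s_j$ to the blocks are uniformly bounded. If the numbers $\alpha(s_j)$ are large enough, the Cauchy--Schwarz inequality therefore gives
\[
\sum_j\kappa_-(\rh_j+\lambda S_j)\le\kappa_-(\rh_\alpha+\lambda S)\le\sum_j\kappa_-(\rh_j-j^{-\gamma-1}+\lambda S_j).
\]
Because of the gap, first order perturbation theory applies for large $j$. In either sum, the $j$-th term equals $1$ for $\lambda$ below a threshold
\[
(1+o(1))\,j^{-\gamma}\|\mathbf 1_j\|^2/(S\mathbf 1_j,\mathbf 1_j),
\]
and it equals $0$ above it. The remaining terms contribute $O(1)$. For $S=I$ this gives the first relation in \eqref{eq:counter}. For $S=T$ the thresholds are $(1+o(1))j^{-\gamma}\,6n_j/(3n_j-1)$. The last factor equals $3$ on the stretches where $n_j=1$, and tends to $2$ on the others. Since $(1+\lambda/\pi^2)^{-1}T\le T_\lambda\le T$, Lemma \ref{lem:neg} gives the other two relations.\hfill$\lozenge$
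\end{example}

\section{Spectral types}\label{sec:types}

When the edges shrink, the essential spectra coincide exactly after a change of normalization. Let $\widehat\rh=T^{-1/2}\rh T^{-1/2}$. This is the discrete operator obtained by giving $\vp$ the norm of its affine interpolation.

\begin{theorem}
Let $(\bH,\rh)$ be an associated pair.
\begin{itemize}
\item[(i)] If $|e|\to0$, then $\sigma_{\rm ess}(\bH)=\sigma_{\rm ess}(\widehat\rh)$.
\item[(ii)] If $\sum_e|e|^2<\infty$, then the absolutely continuous parts of $\bH$ and $\widehat\rh$ are unitarily equivalent.
\item[(iii)] If $\inf\alpha/m>-\infty$ and $\rh$ is the Friedrichs extension of $\rh_\alpha$, then $\widehat\rh$ may be replaced by $2\rh$ in (i) and (ii).
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathfrak I$ be the ideal of compact operators in case (i) and the trace class in case (ii). Then $G\in\mathfrak I$. We use Weyl's theorem and the theorems of Kato--Rosenblum and Birman--Krein \cite{Yaf}. They say that two bounded self-adjoint, or two unitary, operators have the same essential spectrum if their difference is compact, and unitarily equivalent absolutely continuous parts if it is of trace class.

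The map $U=JT^{-1/2}$ is an isometry. Put $R=J(\rh-\I T)^{-1}J^*=U(\widehat\rh-\I)^{-1}U^*$. Let $f=(\bH-\I)^{-1}y$ and $g=\bH f=y+\I f$. By \eqref{eq:graph}, $(\rh-\I T)\vp=J^*(y+\I Gg)$, and so $f=Ry+(1+\I R)Gg$. Thus
\[
(\bH-\I)^{-1}-R=(1+\I R)\,G\,\bH(\bH-\I)^{-1}\in\mathfrak I.
\]
The unitary operator $1+2\I(\bH-\I)^{-1}$ is the Cayley transform of $\bH$. The unitary operator $1+2\I R$ is equivalent to the direct sum of the Cayley transform of $\widehat\rh$ and an identity. This proves (i) and (ii).

For (iii), fix $s>0$ with $\rh+s/6\ge1$. Put $S=(\rh+s/2)^{-1/2}$ and $D=\frac12-T$. Let $d\vp=\{\vp(e_o)-\vp(e_i)\}_e$. By the assumption on $\alpha$ and $\rh$, the operator $dS$ is bounded into $\ell^2(\cE;w_e/|e|)$. By \eqref{eq:T},
\[
SDS=\tfrac16(dS)^*\,{\rm diag}(|e|^2)\,(dS)\in\mathfrak I.
\]
Since $\rh+sT\ge1$, the operator $1-sSDS$ is boundedly invertible. Hence
\[
(\widehat\rh+s)^{-1}=T^{1/2}S(1-sSDS)^{-1}ST^{1/2}\in T^{1/2}S^2T^{1/2}+\mathfrak I.
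\]
The operator $T^{1/2}S$ is injective and has dense range. So $T^{1/2}S^2T^{1/2}$ is unitarily equivalent to $STS=(2\rh+s)^{-1}-SDS$. One more application of the perturbation theorems completes the proof.
\end{proof}

Some smallness of the edges is needed, since for an infinite equilateral graph $\rh_0$ is bounded while $\sigma_{\rm ess}(\bH_0)$ is not. We do not know whether the exponent $2$ in (ii) is optimal.

\section{Graphs with arbitrarily long edges}\label{sec:long}

We now drop Hypothesis \ref{hyp}. The correspondence with $\rh_\alpha$ then fails, even for Kirchhoff conditions.

\begin{example}
Consider the unweighted tree with vertices $x_k,y_k,z_k$, $k\in\N$, and edge lengths
\[
|e_{x_k,x_{k+1}}|=k^{-5},\qquad|e_{x_k,y_k}|=k^{-2},\qquad|e_{y_k,z_k}|=k^6.
\]
Both $\bH_0$ and $\rh_0$ are nonnegative. So their deficiency indices count the square integrable solutions at the spectral point $-1$. In both cases the solution is determined by its value at $x_1$. If this value is $1$, the solution is positive and increases along $(x_k)$.

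The continuous solution is a multiple of a hyperbolic cosine on the path from $x_k$ to $z_k$. Its $L^2$ norm on this path is bounded below uniformly in $k$. Hence $\bH_0$ is self-adjoint.

For the discrete solution, the equations at $z_k$ and $y_k$ give $\vp(z_k)\le\vp(y_k)\le k^{-4}\vp(x_k)$. Summing the equations at $x_1,\dots,x_k$ gives $k^5(\vp(x_{k+1})-\vp(x_k))\le Ck^3\vp(x_k)$. So $\vp$ is bounded, and $\|\vp\|^2\le C\sum_k(k^{-2}+k^6k^{-8})<\infty$. Hence $\rh_0$ is not self-adjoint.\hfill$\lozenge$
\end{example}

One can always subdivide long edges, as noted in \cite{EKMN}, but this changes the vertex set. We keep the vertex set and change the weight instead. For $\lambda>0$ put
\[
m_\lambda(v)=\sum_{e\in\cE_v}2w_e|e|\,\xi_+(\I|e|\sqrt\lambda)=\sum_{e\in\cE_v}\frac{2w_e}{\sqrt\lambda}\tanh\frac{|e|\sqrt\lambda}2.
\]
These weights are mutually equivalent, and $m_\lambda(v)\to m(v)$ as $\lambda\to0$. Let $\rh_{\alpha,\lambda}$ be the minimal operator in $\ell^2(\cV;m_\lambda)$ given by \eqref{eq:tau} with $m_\lambda$ in place of $m$.

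\begin{theorem}
Let the edge lengths and $\alpha$ be arbitrary, and let $\lambda>0$.
\begin{itemize}
\item[(i)] $\bH_\alpha$ and $\rh_{\alpha,\lambda}$ have the same deficiency indices. The rule $\dom(\bH)=\rho^{-1}(\dom(\rh^{(\lambda)}))$ is a bijection between their self-adjoint extensions $\bH$ and $\rh^{(\lambda)}$.
\item[(ii)] For corresponding extensions,
\[
N((-\infty,-\lambda/2);\rh^{(\lambda)})\le N((-\infty,-\lambda);\bH)\le N((-\infty,-\lambda/6);\rh^{(\lambda)}).
\]
\item[(iii)] $\bH$ is lower semibounded if and only if $\rh^{(1)}$ is.
\end{itemize}
\end{theorem}

\begin{proof}
The operator $G_\lambda$ is still bounded. The map $J_\lambda$ is interpolation by solutions of $f''=\lambda f$. On an edge $e$, the even and the odd solution with boundary values of modulus one are orthogonal. Both have squared norm comparable to $w_e\min(|e|,\lambda^{-1/2})$. Hence $J_\lambda\colon\ell^2(\cV;m_\lambda)\to L^2(\cG)$ is bounded and bounded below.

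Define $T_\lambda$ in $\ell^2(\cV;m_\lambda)$ by the form $\sum_ew_e\int_eJ_\lambda\vp\,\overline{J\vp}\,dx$. Relative to the new weight, the term of the edge $e$ has the eigenvalues $\frac12$ and $\xi_-(\I t)/(2\xi_+(\I t))$, where $t=|e|\sqrt\lambda$. We have
\[
\tfrac13\xi_+(\I t)\le\xi_-(\I t)\le\xi_+(\I t).
\]
The right inequality follows from \eqref{eq:xi}. The left one is equivalent to $3\sinh t\le t(2+\cosh t)$, which follows by comparing Taylor coefficients. Thus $\frac16\le T_\lambda\le\frac12$.

The equations \eqref{eq:shift} were obtained by computations on single edges and at single vertices. So they describe the graph of $\bH_\alpha^*+\lambda$ in the present setting too, with $\rh_{\alpha,\lambda}^*$ in place of $\rh$ and adjoints taken with respect to $m_\lambda$. The bounded self-adjoint term $\lambda T_\lambda$ affects neither the domain nor the boundary form. The proofs of Lemmas \ref{lem:ext} and \ref{lem:neg} therefore give (i) and the equality $\kappa_-(\bH+\lambda)=\kappa_-(\rh^{(\lambda)}+\lambda T_\lambda)$. This implies (ii).

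The form $(\rh^{(\lambda)}\vp,\vp)$ on $\rho(\dom(\bH))$ does not depend on $\lambda$. For $\lambda\ge1$ we have $\lambda^{-1/2}m_1\le m_\lambda\le m_1$. If $\bH\ge-\lambda$ with $\lambda\ge1$, then (ii) gives $\rh^{(\lambda)}\ge-\lambda/2$, and so $\rh^{(1)}\ge-\lambda/2$. Conversely, let $\rh^{(1)}\ge-C$ with $C\ge1$, and put $\lambda=36C^2$. Then $\rh^{(\lambda)}\ge-\lambda/6$, and (ii) gives $\bH\ge-\lambda$.
\end{proof}

On the positive half-line there is nothing left to compare. If $\sup|e|=\infty$, cut-off plane waves on long edges show that $[0,\infty)$ lies in the essential spectra of both $\bH$ and $\bH^D$. All terms in \eqref{eq:intro} then vanish, whichever discrete operator is used.

\end{document}
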